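\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Piv}{\mathsf{Piv}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\bond}{\mathrm{bond}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conjectureone}{Conjecture 1}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title{Critical curves of finite-lifespan frog models\\
via one-step comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"onch and Klippel showed that the critical curves of the finite-lifespan frog
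model on a transitive graph of superlinear growth are strictly decreasing and
locally bi-Lipschitz where finite, and that $t\lambda_c(t)$ tends to
$\Delta\log(1/(1-p_c(G)))$ as $t\downarrow0$.  We give a short, elementary
proof of this theorem.  It rests on the observation that, among the frogs that
die at a given vertex, at most one is indispensable for activating that vertex.
This yields an explicit differential inequality which can be integrated down to
lifespan zero, where the model becomes bond percolation.  The proof needs no
local-to-global principle, random-walk exit estimate, sharpness theorem, or
correlation inequality, and it applies to every regular graph with $p_c(G)<1$.
\end{abstract}

\section{Introduction}

In the frog model, random walkers lie dormant on a graph until another walker
finds them.  The model goes back to Telcs and Wormald \cite{TW}, and later work
has described the shape of the activated region \cite{AMPshape} and decided
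when the origin is visited infinitely often \cite{HJJ}.  Once the walkers are
mortal, the first question is whether activity persists at all.  Alves,
Machado, and Popov \cite{AMPphase} found a phase transition on lattices and
trees.  Angel, de la Riva, Hermon, and Shi \cite{ADHS} studied its existence
and sharpness on transitive graphs, in the following two-parameter form.

Let $G=(V,E)$ be an infinite, connected, locally finite graph with a root $o$.
The vertices carry independent $\Poi(\lambda)$ numbers of frogs, and only those
at $o$ are awake at the start.  A frog that is awake follows a rate-one
continuous-time simple random walk for time $t$ and then dies.  It wakes the
frogs at every vertex it visits, and all walks are independent.  Let $\cC_o$ be
the set of vertices eventually activated, including $o$, and put
$\theta(\lambda,t):=\P(|\cC_o|=\infty)$.  This function is nondecreasing in
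both arguments.  The critical density and the critical lifespan are
\[
 \lambda_c(t):=\sup\{\lambda\ge0:\theta(\lambda,t)=0\},
 \qquad
 t_c(\lambda):=\sup\{t\ge0:\theta(\lambda,t)=0\}.
\]

A transitive graph has \emph{superlinear growth} if its balls satisfy
$\limsup_n|B_G(o,n)|/n=\infty$.  Duminil-Copin, Goswami, Raoufi, Severo, and
Yadin \cite[Theorem~1.3]{DGRSY} proved that the bond-percolation threshold of
every such graph satisfies
\begin{equation}
 p_c(G)<1.
 \label{eq:pc}
\end{equation}
For the same class of graphs, Angel et al.\ predicted that the phase boundary
of the frog model has neither jumps nor flat pieces
\cite[Conjecture~1.11]{ADHS}.

\begin{conjectureone}
If $G$ is transitive and has superlinear growth, then both $\lambda_c$ and
$t_c$ are continuous, strictly decreasing functions.
\end{conjectureone}

M\"onch and Klippel \cite[Theorem~A]{MK} confirmed this wherever the curves are
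finite.  Our purpose is to give a simpler proof of their result, which we state
in full.

\begin{theoremA}[M\"onch and Klippel]
Suppose that $G$ is infinite, connected, locally finite, and transitive, with
degree $\Delta$ and superlinear growth.  Write
$\lambda_\infty:=\lim_{t\to\infty}\lambda_c(t)$.
\begin{enumerate}
\item[\textup{(i)}] On $(0,\infty)$, the function $\lambda_c$ is continuous and
strictly decreasing, and $-\log\lambda_c$ is locally bi-Lipschitz.
\item[\textup{(ii)}] On $(\lambda_\infty,\infty)$, the function $t_c$ is
finite, continuous, strictly decreasing, and locally bi-Lipschitz.
\item[\textup{(iii)}] With $L_G:=\Delta\log(1/(1-p_c(G)))$,
\[
 \lim_{t\downarrow0}t\lambda_c(t)
 =\lim_{\lambda\to\infty}\lambda t_c(\lambda)=L_G.
\]
\end{enumerate}
\end{theoremA}

What remains of Conjecture~1 is the assertion $\lambda_\infty=0$.  It holds
when $G$ is nonamenable or has polynomial growth
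\cite[Theorems~1.4 and~1.5]{ADHS}, and we do not address it here.

The proof in \cite{MK}, which is the only earlier one known to us, consists of
three separate arguments.  Strict decrease comes from a local-to-global
comparison of random ranges, in the spirit of Kuulasmaa's theorem for spatial
epidemics \cite{Kuu}.  Continuity comes from decomposing the Russo formulas
according to the set of vertices that fail to reach the boundary, and then
applying a weighted exit estimate from the sharpness proof of Angel et al.\
\cite[Lemma~3.3]{ADHS}.  The constant $L_G$ comes from a path expansion, which
relies on the van den Berg--Kesten inequality and on sharpness of Bernoulli
percolation.  We obtain all three conclusions from one pair of explicit
inequalities.

\begin{theoremB}
Let $G$ be infinite, connected, and $\Delta$-regular.  For a finite set
$\Lambda\ni o$, the function
$f_\Lambda(\lambda,t):=\P(\cC_o\not\subseteq\Lambda)$ is $C^1$ on
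$(0,\infty)^2$ and satisfies
\begin{equation}
 \frac{\lambda}{e^t-1}\,\partial_\lambda f_\Lambda
 \le\partial_tf_\Lambda
 \le\frac{1+\lambda}{1-e^{-t}}\,\partial_\lambda f_\Lambda.
 \label{eq:two-sided}
\end{equation}
\end{theoremB}

The left, or \emph{forward}, inequality is due to M\"onch and Klippel; we read
it off from the Poisson weights.  The right, or \emph{reverse}, inequality is
the new ingredient, and its mechanism is easy to describe.  A small increase in
$t$ gives each active frog a chance to take one more step from the vertex $z$
where it would have died.  That step has the same effect as a new one-step frog
born at $z$.  We therefore need to know how many active frogs die at $z$, given
that a step from $z$ is pivotal.  Those that are not needed to activate $z$
contribute at most $\lambda$ on average, and at most one is needed.  This
accounts for the factor $1+\lambda$.

When $t$ is small and $\lambda$ is of order $1/t$, both coefficients in
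\eqref{eq:two-sided} are asymptotic to $\lambda/t$.  They are close enough for
us to integrate both inequalities down to $t=0$ while $\Lambda$ stays fixed.
Let $\theta^\bond(p)$ be the probability that $o$ lies in an infinite cluster
of Bernoulli bond percolation with parameter $p$.

\begin{theoremC}
Let $G$ be infinite, connected, and $\Delta$-regular.  For all $\lambda,t>0$,
\begin{equation}
 \theta^\bond\bigl(1-e^{-\lambda(1-e^{-t})/\Delta}\bigr)
 \le\theta(\lambda,t)
 \le\theta^\bond\bigl(1-e^{-(1+\lambda)(e^t-1)/\Delta}\bigr).
 \label{eq:sandwich}
\end{equation}
Hence, with $L_G=\infty$ when $p_c(G)=1$,
\begin{equation}
 \frac{L_G}{e^t-1}-1\le\lambda_c(t)\le\frac{L_G}{1-e^{-t}}.
 \label{eq:critical-sandwich}
\end{equation}
\end{theoremC}

The upper bound in \eqref{eq:critical-sandwich} appears in \cite{MK}.  The
lower bound replaces their path expansion and supplies a rate in
Theorem~A(iii).  Beyond elementary facts about Poisson variables, the only
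result that we import is \eqref{eq:pc}.  It is used in \cite{MK} as well, and
it cannot be avoided: by \eqref{eq:critical-sandwich}, it is equivalent to
finiteness of $\lambda_c(t)$.

Comparing two partial derivatives and integrating along curves is the method of
Aizenman and Grimmett \cite{AG}, and we follow \cite{MK} in applying it to
$f_\Lambda$.  The Poisson Russo formula and the Mecke identity are standard
\cite[Chapters~4 and~19]{LP}.  For finitary random interlacements, an
undirected relative of the frog model, a bond-percolation limit for short paths
was found by Cai and Zhang \cite{CZ}, and continuity of critical parameters was
studied by Cai, Procaccia, and Zhang \cite{CPZ}.

Section~\ref{sec:paths} sets up the Russo formulas.
Sections~\ref{sec:comparisons}, \ref{sec:bond}, and~\ref{sec:curves} prove
Theorems~B, C, and~A, in that order.  Section~\ref{sec:kernels}, which is not
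needed for these theorems, treats other jump kernels and graphs of bounded
degree.

\section{Path configurations and Russo formulas}
\label{sec:paths}

In Sections~\ref{sec:paths}--\ref{sec:curves}, the graph $G$ is infinite,
connected, and $\Delta$-regular.  A \emph{path} is a nearest-neighbour walk
$\gamma=(\gamma_0,\ldots,\gamma_n)$ of length $|\gamma|=n\ge0$, with repeated
vertices allowed.  We write $\gamma_*:=\gamma_n$ for its endpoint.  An oriented
edge $e=(z,y)$ is a path of length one, and if $\gamma_*=z$, then $\gamma e$
denotes $\gamma$ followed by $e$.

Sample the walks of all frogs in advance, and record for each frog the path
that it would follow.  By Poisson thinning, the resulting multiset $\omega$ is
a Poisson process on the countable set of paths, with intensity
\[
 m(\gamma)=\lambda\,\pi_{|\gamma|}\,\Delta^{-|\gamma|},
 \qquad
 \pi_n:=e^{-t}\frac{t^n}{n!}.
\]
We call the elements of $\omega$ frogs and always count them with multiplicity.
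Adding or removing one frog is written $\omega\pm\gamma$.

A \emph{chain} from $x$ to $z$ is a finite sequence of frogs in which the first
starts at $x$, each later one starts on the path of its predecessor, and the
last visits $z$.  The empty chain leads from $x$ to itself.  Let
$\cC_x(\omega)$ be the set of vertices reached by chains from $x$, so that
$\cC_o(\omega)$ is the activated set.  These sets increase with $\omega$.
Cutting a chain at its first and last use of an added frog $\gamma$ shows that
\begin{equation}
 \cC_o(\omega+\gamma)=
 \begin{cases}
  \cC_o(\omega)\cup\bigcup_{i=0}^{|\gamma|}\cC_{\gamma_i}(\omega),
    &\gamma_0\in\cC_o(\omega),\\
  \cC_o(\omega),&\text{otherwise}.
 \end{cases}
 \label{eq:add}
\end{equation}

Fix a finite $\Lambda\ni o$ and put
$F(\omega):=\1\{\cC_o(\omega)\not\subseteq\Lambda\}$.  Then
$f_\Lambda=\E[F(\omega)]$, and $f_\Lambda\downarrow\theta$ as $\Lambda$ runs
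through the balls about $o$.  Frogs born outside $\Lambda$ do not affect $F$,
so we discard them while $\Lambda$ is fixed.  All sums over $\gamma$ are then
over paths that start in $\Lambda$, and $\sum_\gamma m(\gamma)=\lambda|\Lambda|$.

For $n\ge0$, we measure the effect of an $(n+1)$-st step by
\begin{equation}
 d_n:=\Delta^{-n-1}\sum_{e=(z,y)}\ \sum_{|\gamma|=n,\ \gamma_*=z}
 \E\bigl[F(\omega+\gamma e)-F(\omega+\gamma)\bigr].
 \label{eq:dn}
\end{equation}
By \eqref{eq:add}, every summand is nonnegative.

\begin{proposition}
\label{prop:russo}
The function $f_\Lambda$ is $C^1$ on $(0,\infty)^2$.  With
$\bar\pi_n:=\sum_{k>n}\pi_k$,
\begin{equation}
 \partial_\lambda f_\Lambda=\sum_{n\ge0}\bar\pi_nd_n,
 \qquad
 \partial_tf_\Lambda=\lambda\sum_{n\ge0}\pi_nd_n.
 \label{eq:russo}
\end{equation}
\end{proposition}

\begin{proof}
Conditioning on the number of frogs gives
\[
 f_\Lambda=e^{-\sum_\gamma m(\gamma)}\sum_{k\ge0}\frac1{k!}
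 \sum_{\gamma^1,\ldots,\gamma^k}
 F(\gamma^1+\cdots+\gamma^k)\,m(\gamma^1)\cdots m(\gamma^k).
\]
For $b\ge1$ and $\lambda,t\le b$, the weight of a path of length $n$ and its two
partial derivatives are bounded in absolute value by
$(n+1)b^{n+1}\Delta^{-n}/n!$, which is summable over paths.  So $f_\Lambda$ is
$C^1$, and termwise differentiation in either parameter gives
\[
 \partial f_\Lambda
 =\sum_\gamma\partial m(\gamma)\,\E[F(\omega+\gamma)-F(\omega)].
\]
Set $I_n:=\Delta^{-n}\sum_{|\gamma|=n}\E[F(\omega+\gamma)-F(\omega)]
\in[0,|\Lambda|]$.  Since $\partial_t\pi_n=\pi_{n-1}-\pi_n$, where
$\pi_{-1}=0$, we obtain
\[
 \partial_\lambda f_\Lambda=\sum_{n\ge0}\pi_nI_n,
 \qquad
 \partial_tf_\Lambda=\lambda\sum_{n\ge0}\pi_n(I_{n+1}-I_n).
\]
Now use $I_0=0$ and $I_{n+1}-I_n=d_n$.
\end{proof}

\section{The forward and reverse comparisons}
\label{sec:comparisons}

Call a frog $\gamma$ of $\omega$ \emph{indispensable for $z$} if
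$z\in\cC_o(\omega)$ but $z\notin\cC_o(\omega-\gamma)$.

\begin{lemma}
\label{lem:one}
In any configuration, at most one of the frogs ending at $z$ is indispensable
for $z$.
\end{lemma}

\begin{proof}
We may assume that $z\in\cC_o(\omega)$.  Fix a shortest chain from $o$ to $z$.
It contains every indispensable frog, and by minimality only its last frog can
visit $z$.
\end{proof}

We combine this with the Mecke identity: for $g\ge0$,
\begin{equation}
 \sum_\gamma m(\gamma)\,\E[g(\gamma,\omega+\gamma)]
 =\E\Bigl[\sum_{\gamma\in\omega}g(\gamma,\omega)\Bigr].
 \label{eq:mecke}
\end{equation}
In our discrete setting, this is the formula $\mu\E[h(N+1)]=\E[Nh(N)]$ for
$N\sim\Poi(\mu)$, applied to the multiplicity of each path.

\begin{proposition}
\label{prop:one-step}
For all $\lambda,t>0$, we have $\partial_tf_\Lambda\le(1+\lambda)d_0$.
\end{proposition}

\begin{proof}
For an oriented edge $e=(z,y)$, let
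\[
 \Piv_e:=\{\omega:z\in\cC_o(\omega)\subseteq\Lambda,\
 \cC_y(\omega)\not\subseteq\Lambda\}.
\]
By \eqref{eq:add}, this is the event that adding the one-step frog $e$ changes
$F$ from $0$ to $1$.  Hence $d_0=\Delta^{-1}\sum_e\P(\Piv_e)$.

Let $\gamma_*=z$, and suppose that $F(\omega+\gamma)=0$ and
$F(\omega+\gamma e)=1$.  Then \eqref{eq:add} forces
$\gamma_0\in\cC_o(\omega)$ and
$\cC_o(\omega+\gamma e)=\cC_o(\omega+\gamma)\cup\cC_y(\omega)$, so that
\[
 z\in\cC_o(\omega+\gamma)\subseteq\Lambda,
 \qquad
 \cC_y(\omega)\not\subseteq\Lambda.
\]
Since clusters increase with the configuration, it follows that
$\omega+\gamma\in\Piv_e$, and also that $\omega\in\Piv_e$ if
$z\in\cC_o(\omega)$.  We have shown that
\[
 F(\omega+\gamma e)-F(\omega+\gamma)
 \le\1\{\omega\in\Piv_e\}
 +\1\{\omega+\gamma\in\Piv_e,\ z\notin\cC_o(\omega)\}.
\]
Take expectations, multiply by $m(\gamma)$, and sum over the paths ending at
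$z$.  In $G$ there are exactly $\Delta^n$ paths of length $n$ ending at $z$, so
\begin{equation}
 \sum_{\gamma_*=z}m(\gamma)\le\lambda.
 \label{eq:mass}
\end{equation}
The first indicator therefore contributes at most $\lambda\P(\Piv_e)$.  By
\eqref{eq:mecke} and Lemma~\ref{lem:one}, the second contributes
\[
 \E\bigl[\1_{\Piv_e}(\omega)\,
 \#\{\gamma\in\omega:\gamma_*=z,\ z\notin\cC_o(\omega-\gamma)\}\bigr]
 \le\P(\Piv_e).
\]
Summing over $e$ and using \eqref{eq:dn} and \eqref{eq:russo}, we conclude that
\[
 \partial_tf_\Lambda
 =\frac1\Delta\sum_{e=(z,y)}\sum_{\gamma_*=z}m(\gamma)\,
  \E\bigl[F(\omega+\gamma e)-F(\omega+\gamma)\bigr]
 \le\frac{1+\lambda}{\Delta}\sum_e\P(\Piv_e)=(1+\lambda)d_0.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B]
Since $(n+j)!\ge n!\,j!$, we have $\pi_{n+j}\le\pi_nt^j/j!$, and summing over
$j\ge1$ gives $\bar\pi_n\le(e^t-1)\pi_n$.  The forward inequality follows from
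\eqref{eq:russo} term by term.  Keeping only the term $n=0$ in
\eqref{eq:russo} gives $\partial_\lambda f_\Lambda\ge(1-e^{-t})d_0$, so
Proposition~\ref{prop:one-step} yields the reverse inequality.
\end{proof}

Both inequalities can be integrated in closed form.  Given $\lambda,t>0$,
define for $0<s\le t$
\[
 \lambda^-(s):=\lambda\,\frac{1-e^{-t}}{1-e^{-s}},
 \qquad
 \lambda^+(s):=(1+\lambda)\,\frac{e^t-1}{e^s-1}-1.
\]

\begin{corollary}
\label{cor:integrated}
For $0<s\le t$,
\begin{equation}
 f_\Lambda(\lambda^-(s),s)\le f_\Lambda(\lambda,t)\le f_\Lambda(\lambda^+(s),s).
 \label{eq:integrated}
\end{equation}
The same inequalities hold with $\theta$ in place of $f_\Lambda$.
\end{corollary}

\begin{proof}
We have $\lambda^\pm(s)\ge\lambda^\pm(t)=\lambda>0$ and
\[
 (\lambda^-)'(s)=-\frac{\lambda^-(s)}{e^s-1},
 \qquad
 (\lambda^+)'(s)=-\frac{1+\lambda^+(s)}{1-e^{-s}}.
\]
By \eqref{eq:two-sided} and the chain rule, $f_\Lambda(\lambda^-(s),s)$ is
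nondecreasing in $s$ and $f_\Lambda(\lambda^+(s),s)$ is nonincreasing.  This
proves \eqref{eq:integrated}.  For $\theta$, let $\Lambda\uparrow V$.
\end{proof}

\section{The bond-percolation limit}
\label{sec:bond}

We now send $s$ to zero in \eqref{eq:integrated}.  Let $b_\Lambda(p)$ be the
probability that the cluster of $o$ in Bernoulli bond percolation is not
contained in $\Lambda$.  It is a polynomial in $p$, and it decreases to
$\theta^\bond(p)$ as $\Lambda\uparrow V$.  The passage from oriented to
unoriented edges in the next proof is classical, see \cite{McD}, and is also
used in \cite{MK}.

\begin{lemma}
\label{lem:bond}
If $s\mu(s)\to c\in(0,\infty)$ as $s\downarrow0$, then
$f_\Lambda(\mu(s),s)\to b_\Lambda(1-e^{-c/\Delta})$.
\end{lemma}

\begin{proof}
Frogs of length zero have no effect.  The probability that some frog born in
$\Lambda$ has length at least two is at most $|\Lambda|\mu(s)s^2/2$, which
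tends to zero.  The frogs of length one occupy the oriented edges starting in
$\Lambda$ independently, each with probability
\[
 p_s=1-\exp\{-\mu(s)se^{-s}/\Delta\}\longrightarrow1-e^{-c/\Delta}.
\]
It remains to check that these edges lead from $o$ out of $\Lambda$ with
probability $b_\Lambda(p_s)$.

Start with $S=\{o\}$.  While $S\subseteq\Lambda$ and some untested edge joins
$S$ to its complement, take the first such edge in a fixed order.  Test whether
its orientation out of $S$ is occupied, and if so add its outer endpoint to
$S$.  The procedure ends with $S\not\subseteq\Lambda$ exactly when the occupied
edges lead from $o$ out of $\Lambda$.  No edge is tested twice, so the answers
are independent Bernoulli$(p_s)$ variables.  The procedure thus has the same
law as the corresponding exploration of a bond-percolation cluster.
\end{proof}

\begin{proof}[Proof of Theorem~C]
As $s\downarrow0$, we have $s\lambda^-(s)\to\lambda(1-e^{-t})$ and
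$s\lambda^+(s)\to(1+\lambda)(e^t-1)$.  Apply Lemma~\ref{lem:bond} to both ends
of \eqref{eq:integrated}, and then let $\Lambda\uparrow V$.  This gives
\eqref{eq:sandwich}.  In particular, $\theta(\lambda,t)>0$ if
$\lambda(1-e^{-t})>L_G$, and $\theta(\lambda,t)=0$ if
$(1+\lambda)(e^t-1)<L_G$, which gives \eqref{eq:critical-sandwich}.
\end{proof}

\section{Critical curves and Theorem~A}
\label{sec:curves}

In this section we assume that $p_c(G)<1$.  By \eqref{eq:pc}, this covers the
graphs in Theorem~A.  Then $\lambda_c$ is finite by
\eqref{eq:critical-sandwich}.  Its positivity is the usual branching bound
\cite[Proposition~2.1]{ADHS}, for which we include a proof.

\begin{lemma}
\label{lem:positive}
For every $t>0$, we have $\lambda_c(t)\ge1/t$.
\end{lemma}

\begin{proof}
Let $\lambda t<1$, and keep only the frogs born in a finite $\Lambda\ni o$.
The total length $J_x$ of the frogs born at $x\in\Lambda$ has mean $\lambda t$,
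and
\[
 |\cC_o(\omega)|\le1+\sum_{x\in\Lambda}\1\{x\in\cC_o(\omega)\}\,J_x.
\]
A shortest chain from $o$ to $x$ uses no frog born at $x$, so each indicator is
independent of the corresponding $J_x$.  The finite number
$\chi:=\E|\cC_o(\omega)|$ thus satisfies $\chi\le1+\lambda t\chi$, that is,
$\chi\le1/(1-\lambda t)$.  Monotone convergence as $\Lambda\uparrow V$ gives
$\theta(\lambda,t)=0$.
\end{proof}

\subsection{Regularity of the two curves}
\label{sec:regularity}

\begin{proof}[Proof of Theorem~A\textup{(i)}]
Fix $0<s<t$.  Corollary~\ref{cor:integrated} gives
$\lambda^-(s)\le\lambda_c(s)$ when $0<\lambda<\lambda_c(t)$, and
$\lambda_c(s)\le\lambda^+(s)$ when $\lambda>\lambda_c(t)$.  Let
$\lambda\to\lambda_c(t)$ in each case and subtract $\lambda_c(t)$ to obtain
\[
 \lambda_c(t)\,\frac{e^{-s}-e^{-t}}{1-e^{-s}}
 \le\lambda_c(s)-\lambda_c(t)
 \le(1+\lambda_c(t))\,\frac{e^t-e^s}{e^s-1}.
\]
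On a compact subinterval of $(0,\infty)$, the monotone function $\lambda_c$ is
bounded away from zero and infinity, so both bounds lie between positive
constant multiples of $t-s$.  Thus $\lambda_c$ is strictly decreasing and
bi-Lipschitz on every such interval, and in particular continuous.  The
logarithm is bi-Lipschitz on compact subintervals of $(0,\infty)$, so
$-\log\lambda_c$ is locally bi-Lipschitz as well.
\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(ii)}]
By part~(i) and Lemma~\ref{lem:positive}, $\lambda_c$ is a decreasing
homeomorphism from $(0,\infty)$ onto $(\lambda_\infty,\infty)$.  Let
$\lambda=\lambda_c(T)$.  For $0<t<T$ we have $\lambda<\lambda_c(t)$ and hence
$\theta(\lambda,t)=0$.  For $t>T$ we have $\lambda>\lambda_c(t)$ and hence
$\theta(\lambda,t)>0$.  Therefore $t_c(\lambda)=T$.  So on
$(\lambda_\infty,\infty)$ the function $t_c$ is the inverse of a decreasing,
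locally bi-Lipschitz homeomorphism, and it has all the asserted properties.
\end{proof}

\subsection{The short-lifespan constant}

\begin{proof}[Proof of Theorem~A\textup{(iii)}]
The two bounds in \eqref{eq:critical-sandwich} differ by $L_G+1$, and $L_G/t$
lies between them because $1-e^{-t}\le t\le e^t-1$.  Hence
\[
 |t\lambda_c(t)-L_G|\le(L_G+1)\,t,\qquad t>0,
\]
which gives the first limit.  For the second, substitute $t=t_c(\lambda)$.  By
the proof of part~(ii), $\lambda_c(t_c(\lambda))=\lambda$ for
$\lambda>\lambda_\infty$, and $t_c(\lambda)\to0$ as $\lambda\to\infty$.
\end{proof}

\section{Other kernels and bounded-degree extensions}
\label{sec:kernels}

Let the frogs now jump at rate one according to a Markov kernel $Q$ on a
countably infinite set $V$, and assume that
\[
 \sigma:=\sup_{n\ge0}\,\sup_{z\in V}\,\sum_{x\in V}Q^n(x,z)<\infty.
\]
Note that $\sigma\ge1$, and put $\psi(t):=(e^t-1)e^{(\sigma-1)t}$.

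\begin{proposition}
\label{prop:kernels}
Corollary~\ref{cor:integrated} holds for this model, with the same $\lambda^-$
and with $\lambda^+(s):=(1+\lambda)\psi(t)/\psi(s)-1$.
\end{proposition}

\begin{proof}
Allow arbitrary finite sequences of vertices as paths, and replace the weight
$\Delta^{-|\gamma|}$ by $\prod_{i=1}^{|\gamma|}Q(\gamma_{i-1},\gamma_i)$.  These
weights multiply under concatenation, and they sum to one over the paths with a
given start and length.  The proof of Theorem~B uses nothing else about them
except in \eqref{eq:mass}, whose right-hand side becomes
$\lambda(e^{-t}+\sigma(1-e^{-t}))$.  The forward inequality is therefore
unchanged, and the reverse inequality becomes
\[
 \partial_tf_\Lambda
 \le\Bigl(\frac{1+\lambda}{1-e^{-t}}+(\sigma-1)\lambda\Bigr)
    \partial_\lambda f_\Lambda
 \le(1+\lambda)\frac{\psi'(t)}{\psi(t)}\,\partial_\lambda f_\Lambda.
\]
Integrate as before, and exhaust $V$ by finite sets.
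\end{proof}

If $Q$ is symmetric, then $\sigma=1$, and the proofs of
Lemma~\ref{lem:positive} and Section~\ref{sec:regularity} apply as written.
Parts (i) and (ii) of Theorem~A thus hold for every symmetric kernel whose
critical densities are finite, without the condition
$Q^2(x,y)\le\kappa Q(x,y)$ imposed in \cite{MK}.  We make no claim about the
sharpness results that are also proved there under that condition.

A second consequence confirms another conjecture from
\cite[Section~1.1]{ADHS}.

\begin{corollary}
If $G$ is infinite and connected, has bounded degree, and satisfies $p_c(G)=1$,
then for simple random walk $\lambda_c(t)=t_c(\lambda)=\infty$ for all
$\lambda,t>0$.
\end{corollary}

\begin{proof}
Reversibility gives $Q^n(x,z)=Q^n(z,x)\deg(z)/\deg(x)$, so $\sigma$ is at most
the maximal degree.  In Proposition~\ref{prop:kernels} we have
$s\lambda^+(s)\to c:=(1+\lambda)\psi(t)$ as $s\downarrow0$.  In the proof of
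Lemma~\ref{lem:bond}, the occupation probability of $(x,y)$ now tends to
$1-e^{-cQ(x,y)}\le1-e^{-c}$.  Monotonicity and the same exploration give
$f_\Lambda(\lambda,t)\le b_\Lambda(1-e^{-c})$.  Hence
$\theta(\lambda,t)\le\theta^\bond(1-e^{-c})=0$.
\end{proof}

\end{document}
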